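# Endogenously complete equilibria for unbounded and degenerate diffusions with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of complete Radner equilibria, and describe all of them, in economies driven by a diffusion on an open subset of $\mathbb R^d$. The coefficients may be unbounded and may degenerate at the boundary: the boundedness assumption in Kramkov's theorem is replaced by a Lyapunov condition. This covers measurable drifts of linear growth and time-inhomogeneous models of Cox–Ingersoll–Ross and Heston type. Terminal utilities and endowments need no regularity in the state. Analyticity in time is weakened to quasi-analyticity, which is the exact threshold.

## 1. Introduction

### Known results

Anderson and Raimondo [AR] first proved the existence of an endogenously complete Radner equilibrium, for a Brownian state process. Their scheme, which we follow, is to construct an Arrow–Debreu equilibrium and then propagate the nondegeneracy of the dividends backward in time.

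- Riedel and Herzberg [RH] treat bounded, analytic, time-independent coefficients.
- Hugonnier, Malamud and Trubowitz [HMT] allow general diffusions and stocks without terminal dividends. They assume that the coefficients and the transition density are analytic in time and several times differentiable in space.
- Kannai and Raimondo [KR1, KR2] introduced quasi-analytic classes into this problem. They work with quasi-analyticity in all variables.
- For the related problem of market completion by options, Schwarz [S] treats bounded differentiable coefficients, and Alziary and Takáč [AT] treat the Heston model with constant parameters.

For coefficients that are rough in the state, the best result I know is the main theorem of Kramkov [K], based on Kramkov and Predoiu [KP]. It requires bounded, uniformly elliptic, time-analytic coefficients on $\mathbb R^d$. It also requires bounded discount and growth rates, locally Lipschitz terminal data, bounded terminal relative risk aversion, and terminal dividends of full rank. Both papers call boundedness of the coefficients their most severe constraint, and [KP] leaves its removal for future research.

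### What is new

Theorems 1 and 2 contain the main theorem of [K] and extend it in four ways at once. Nothing is assumed about the transition density.

1. The coefficients and rates may be unbounded, and the volatility may degenerate at the boundary of the state space.
2. Terminal utilities, the terminal endowment and the notional are merely Borel in the state. Terminal risk aversion need not be bounded, or even exist. Terminal dividends need only be differentiable almost everywhere, so they may jump.
3. Stocks without terminal dividends can contribute to the rank condition.
4. The dependence on time may belong to a quasi-analytic Denjoy–Carleman class. Theorem 3 shows that the result fails in every other class of the scale considered.

The proof has two main ingredients. The first is a maximal regularity estimate in a uniformly local $L_p$ norm weighted by the Lyapunov function (§4). It replaces the analytic semigroups of [KP]. The second is a blow-up at maturity (§5). In the limit, a rough pricing kernel multiplies the Jacobian of the dividends by an invertible matrix, so it cannot lower the rank.

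I do not claim that the Lyapunov condition is necessary. I also do not treat the higher-order rank conditions of [HMT] and [S].

## 2. Setting and results

### 2.1 The economy

Let $D\subset\mathbb R^d$ be open. On $[0,1]\times D$, let $a$ be a continuous function with values in the symmetric positive definite matrices, and let $b$ be Borel and locally bounded. Put
$$\sigma=a^{1/2},\qquad L=\tfrac12\operatorname{tr}(a\nabla^2)+b\cdot\nabla .$$
The martingale problem for $L$ is well posed up to the exit time from $D$ [SV, Chs. 7, 10]. We assume non-explosion: from every starting point, the solution stays in $D$ through time $1$.

This gives a strong Markov family $\mathbb P_{t,x}$. We work under $\mathbb P=\mathbb P_{0,X_0}$ with the augmented filtration of $X$, so $dX=b\,dt+\sigma\,dW$. By uniqueness in the martingale problem, every local martingale is a constant plus a stochastic integral with respect to $W$ [JS, Thm. III.4.29].

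The economy is that of [K]. Agent $m\in\{1,\dots,M\}$ consumes at a rate $\xi_t\ge0$ and consumes $\Xi\ge0$ at time $1$. The agent's utility is
$$\mathbb E\Big[\int_0^1e^{-\int_0^tr}u^m(t,\xi_t,X_t)\,dt+e^{-\int_0^1r}U^m(\Xi,X_1)\Big].$$
Here and below, $\int_0^tr$ means $\int_0^tr(s,X_s)\,ds$. The functions $u^m,U^m$ are Borel. In the consumption variable they are strictly increasing, strictly concave and $C^1$, with marginal utility running from $\infty$ to $0$. They are extended to zero consumption by continuity.

Each agent has a nonnegative, nonzero income with cumulative process $I^m$. The total income rate is $\lambda(t,X_t)$ and the total terminal income is $\Lambda(X_1)$, where $\lambda,\Lambda>0$ are Borel.

Asset $j\in\{0,\dots,J\}$ has dividend rate and terminal dividend
$$\theta^j_t=f^j(t,X_t)e^{\int_0^t\alpha^j},\qquad \Theta^j=G(X_1)F^j(X_1)e^{\int_0^1\alpha^j}.$$
All these functions are Borel, $G>0$, and $r,\alpha^j$ are locally bounded. Asset $0$ is the numéraire: $F^0=1$ and $f^0=0$. Write
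$$F=(F^1,\dots,F^J),\qquad c^j=\alpha^j-r .$$

A *complete Radner equilibrium* consists of an optional process $B>0$, a $J$-dimensional semimartingale $S$, and cumulative consumptions $(C^m)$ such that:

- $B_1=\Theta^0$ and $S^j_1=\Theta^j/B_1+\int_0^1\theta^j_t/B_t\,dt$;
- $S$ has exactly one equivalent martingale measure $\mathbb Q$;
- $\sum_m C^m=\sum_m I^m$;
- each $C^m$ has finite utility and is optimal subject to $\mathbb E^{\mathbb Q}\int dC/B=\mathbb E^{\mathbb Q}\int dI^m/B<\infty$.

Processes that agree $(dt+\delta_1)\otimes\mathbb P$-a.e. are identified.

For $w$ in the open unit simplex of $\mathbb R^M$, define positive functions $\zeta,\pi^m$ of $(t,x)$ and $Z,\Pi^m$ of $x$ by
$$w^mu^m_c(t,\pi^m,x)=\zeta,\quad \sum_m\pi^m=\lambda,\qquad w^mU^m_c(\Pi^m,x)=Z,\quad\sum_m\Pi^m=\Lambda .$$
Let $C^m(w)$ be the consumption with rate $\pi^m(t,X_t)$ and terminal amount $\Pi^m(X_1)$. Set
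$$P_t=e^{-\int_0^tr}\zeta(t,X_t)\ \ (t<1),\qquad P_1=e^{-\int_0^1r}Z(X_1),\qquad K=GZ,\qquad g^j=f^j\zeta .$$

Let $\mathcal W$ be the set of $w$ such that the utility integrands of the $C^m(w)$ are absolutely integrable and $\mathbb E\int P\,dC^m(w)=\mathbb E\int P\,dI^m<\infty$ for all $m$. By [K2, Thm. 2.4], the Arrow–Debreu equilibria are exactly the pairs $(yP,C(w))$ with $y>0$ and $w\in\mathcal W$. By [K2, Cor. 1.5], $\mathcal W\ne\emptyset$ if, for all $m$ and $\epsilon\in(0,1]$,
$$\mathbb E\Big[\int_0^1e^{-\int_0^tr}|u^m(t,\epsilon\lambda(t,X_t),X_t)|\,dt+e^{-\int_0^1r}|U^m(\epsilon\Lambda(X_1),X_1)|\Big]<\infty. \tag{1}$$

When the expectations exist, put
$$Y_t=\mathbb E[P_1\Theta^0|\mathcal F_t],\qquad \frac{d\mathbb Q}{d\mathbb P}=\frac{Y_1}{Y_0},\qquad B(w)=\frac YP,$$
and let $S(w)$ be the $\mathbb Q$-martingale with the terminal value prescribed above. The two lemmas of [K, §2], which relate the two notions of equilibrium, give the following.

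**(R)** Every complete Radner equilibrium equals $((B(w),S(w)),C(w))$ for some $w\in\mathcal W$. Conversely, for $w\in\mathcal W$ this is a complete Radner equilibrium provided that $Y$ and $S(w)$ are well defined and $\mathbb Q$ is the only equivalent martingale measure for $S(w)$.

### 2.2 The general theorem

Fix a nondecreasing sequence $\mu_n\ge1$. For a positive function $\varpi$ on $[0,1]\times D$, let $\mathcal A(\varpi)$ be the set of Borel functions $f$ such that:

- $|f|\le C\varpi$;
- $f(\cdot,x)\in C^\infty(0,1)$ for every $x$;
- for each compact $I\subset(0,1)$, $\;|\partial_t^nf|\le(C_In\mu_n)^n\varpi$ on $I\times D$ for all $n\ge1$.

For vectors and matrices, membership is understood entrywise. Leibniz's rule gives $\mathcal A(\varpi)\mathcal A(\varpi')\subset\mathcal A(\varpi\varpi')$. The quasi-analyticity condition is
$$\sum_{n\ge1}\frac1{n\mu_n}=\infty. \tag{QA}$$
The choice $\mu_n=1$ gives analytic functions. The choice $\mu_n=\log(e+n)$ gives a strictly larger class satisfying (QA).

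Put $\Sigma(x)=\sigma(0,x)$. We assume that there are a continuous *scale function* $\rho:D\to(0,1]$, a constant $N\ge1$ and a modulus of continuity $\omega$ for which the following hold.

**(H1) Coefficients.** Let $\Phi_x(y)=x+\rho(x)\Sigma(x)y$ and $a_x(t,y)=\Sigma(x)^{-1}a(t,\Phi_x(y))\Sigma(x)^{-1}$. For all $t,x$ and $|y|,|y'|\le1$, we have $\Phi_x(y)\in D$ and
$$\frac1N\le\frac{\rho(\Phi_x(y))}{\rho(x)}\le N,\qquad \frac1N \mathrm{Id}\le a_x(t,y)\le N\,\mathrm{Id},\qquad|a_x(t,y)-a_x(t,y')|\le\omega(|y-y'|).$$
Moreover, $\Sigma^{-1}a\Sigma^{-1}$, $\rho\Sigma^{-1}b$ and $\rho^2c^j$ belong to $\mathcal A(1)$.

**(H2) Lyapunov functions.** For each $j=0,\dots,J$ there is a positive $V=V^j\in C^{1,2}([0,1]\times D)$ with
$$(\partial_t+L+c^j)V\le\Big(N-\frac1{N\rho^2}\Big)V,\qquad 0\le-\rho^2\partial_tV\le NV,\qquad\rho|\Sigma\nabla V|\le NV .$$

**(H3) Payoffs.** For each $w\in\mathcal W$ and $j=0,\dots,J$, we have $|KF^j|\le CV^j(1,\cdot)$ and $g^j\in\mathcal A(V^j)$.

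**(H4) Rank.** For each $w\in\mathcal W$ and almost every $x_0\in D$, the map $F$ is differentiable at $x_0$ and one of the following holds.

- **(a)** $\nabla F(x_0)$ has rank $d$, and $K$ is bounded away from $0$ near $x_0$.
- **(b)** $K$ is differentiable at $x_0$. There is a set $\mathcal J$ of stocks with $F^j\equiv0$ such that, for $j\in\mathcal J$ and $(t,x)\to(1,x_0)$,
$$g^j(t,x)=g^j(1,x_0)+\gamma^j\cdot(x-x_0)+o\big(|x-x_0|+\sqrt{1-t}\big)$$
for some $\gamma^j\in\mathbb R^d$. The matrix with rows $\nabla F^j(x_0)$, $j\notin\mathcal J$, and $\nabla(g^j(1,\cdot)/K)(x_0)$, $j\in\mathcal J$, has rank $d$.

If $U^m=u^m(1,\cdot,\cdot)$ and $\Lambda=\lambda(1,\cdot)$, then $g^j(1,\cdot)/K=f^j(1,\cdot)/G$. In that case the rank condition in (b) concerns only the dividends, as in [HMT].

**Theorem 1.** *Assume (QA) and (H1)–(H4). Then the complete Radner equilibria are exactly $((B(w),S(w)),C(w))$, $w\in\mathcal W$. In particular, a complete Radner equilibrium exists if and only if an Arrow–Debreu equilibrium exists, and this is so under (1).*

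### 2.3 Explicit conditions on the primitives

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Call a symmetric matrix function $A(t,x)$ *regular* if it is continuous, uniformly positive definite, uniformly continuous in $x$ uniformly in $t$, and belongs to $\mathcal A(1)$. We consider two classes of models, each with a weight $\varpi$.

**Model A (linear growth).** Here $D=\mathbb R^d$, $a$ is regular, $b\in\mathcal A(\langle x\rangle)$, and $r,\alpha^j\in\mathcal A(\langle x\rangle^\beta)$ for some $\beta\in[0,2)$. The weight is $\varpi=\exp(N_0\langle x\rangle^\beta)$, with $N_0>0$ arbitrary.

**Model B (square-root type).** Here $D=\mathbb R^{d-1}\times(0,\infty)$ with points $x=(x',z)$. We have $a=zA$ with $A$ regular, and $b,r,\alpha^j\in\mathcal A(1+z)$. The strict Feller condition holds: for some $\eta>0$,
$$b^d\ge\tfrac12A^{dd}+\eta\quad\text{whenever }z\le\eta .$$
The functions $-r$ and $c^j$ are at most $C+\vartheta z$, and $\varpi=\exp(\vartheta(|x'|+z)/2)$. The constant $\vartheta>0$ depends only on $A$ and $b$ and is given in §7.

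In either model we impose three conditions.

**(E1)** $|u^m(t,\epsilon\lambda(t,x),x)|+|U^m(\epsilon\Lambda(x),x)|\le C_\epsilon\varpi(x)$ for $\epsilon\in(0,1]$.

**(E2)** The functions $K_m(x)=G(x)U^m_c(\Lambda(x)/M,x)$ are locally bounded away from $0$, and $K_m(1+|F|)\le C\varpi$. Almost everywhere, $F$ is differentiable with Jacobian of rank $d$.

**(E3)** $f^j\in\mathcal A(\varpi/\bar u)$, where $\bar u(t,x)=\sum_mu^m_c(t,\lambda(t,x)/M,x)$. In addition, one of the following holds.

- **(i)** $u^m$ and $\lambda$ do not depend on $t$.
- **(ii)** The functions $\ell^m(t,y,x)=\log u^m_c(t,e^y,x)$ and $\log\lambda$ are smooth in $(t,y)\in(0,1)\times\mathbb R$. For $t$ in any compact subset of $(0,1)$, uniformly in $(y,x)$, we have $-\partial_y\ell^m\ge1/C$. With the same uniformity, the functions $\partial_y\ell^m$, $\partial_t\ell^m$ and $\partial_t\log\lambda$ are bounded, and their $(t,y)$-derivatives of order $n\ge1$ are bounded by $(Cn\mu_n)^n$.

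**Theorem 2.** *In Model A or Model B, assume (QA) and (E1)–(E3). Then $X$ does not explode, $\mathcal W\neq\emptyset$, and the complete Radner equilibria are exactly $((B(w),S(w)),C(w))$, $w\in\mathcal W$.*

The main theorem of [K] falls under Model A with $\mu_n=1$, $\beta=1$, and bounded $b,r,\alpha^j$. One takes continuous versions of the weakly differentiable data and pointwise analytic versions of the $L_\infty$-valued analytic maps. The growth bounds in (E1)–(E3) follow from the estimates in [K, §6]. Conditions (A6)–(A7) of [K] give (i), and (A8)–(A9) give (ii).

Linear growth of $b$ in Model A cannot be replaced by a higher power, since $X$ may then explode. For affine coefficients, the remark at the end of §7 allows larger exponential weights in Model B.

**Theorem 3.** *If (QA) fails, there is an economy in Model A that satisfies (E1)–(E3) and has no complete Radner equilibrium. It has one agent, deterministic volatility, polynomial terminal dividends and no intermediate dividends.*

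## 3. Classical tools

Fix $p>d+2$. Let $\mathcal P=\partial_s+\frac12\operatorname{tr}(\tilde a\nabla^2)+\tilde b\cdot\nabla+\tilde c$ act on a cylinder $Q=(s_0,s_1)\times O$, where $O$ is a ball. Assume that the coefficients are bounded and that $\tilde a$ is uniformly elliptic and continuous on $\bar Q$. Let $\partial'Q$ be the lateral boundary together with the face $s=s_1$.

The constants in (P1)–(P3) depend only on $d$, $p$, the cylinders, the bounds on the coefficients, the ellipticity constant, and the spatial modulus of continuity of $\tilde a$.

**(P1)** If $Q'\subset Q$ is a cylinder at positive distance from $\partial'Q$, then $\|\phi\|_{W^{1,2}_p(Q')}\le C(\|\mathcal P\phi\|_{L_p(Q)}+\|\phi\|_{L_p(Q)})$ [Kr2, Ch. 5].

**(P2)** If $\phi\in W^{1,2}_p(Q)$, $\mathcal P\phi\ge-|f|$, and $\phi\le0$ on $\partial'Q$, then $\phi\le C\|f\|_{L_p(Q)}$. This is the Krylov–Tso maximum principle [Li, Ch. VII].

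**(P3)** The map $\phi\mapsto(\phi,\nabla\phi)$ is bounded and compact from $W^{1,2}_p(Q)$ to $C(\bar Q)$ [LSU, Lemma II.3.3].

**(P4)** For $f\in L_p(Q)$ and smooth $\psi$, the problem $\mathcal P\phi=f$, $\phi=\psi$ on $\partial'Q$, has a solution in $W^{1,2}_p(Q)$ [LSU, Thm. IV.9.1].

**(P5)** Itô's formula holds for $\phi(t,X_t)$ when $\phi\in W^{1,2}_{p,\rm loc}$. The process $(t,X_t)$ spends zero time in any Lebesgue-null set. Both follow from [Kr1, Ch. 2] by localization.

**(P6)** (Denjoy–Carleman; [H, Thms. 1.3.5, 1.3.8].) Consider smooth functions on an interval that locally satisfy $|\phi^{(n)}|\le(Cn\mu_n)^n$. Under (QA), such a function vanishes identically if it vanishes to infinite order at one point. If (QA) fails, there is a nonzero such function $\phi\ge0$ with compact support in any given open interval.

## 4. Regularity in time

In this section assume (H1)–(H2), fix $j$, and drop it from the notation. Put $\mathcal L=\partial_t+L+c$. After replacing $V$ by $e^{-Nt}V$ and enlarging $N$, we may assume that
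$$\mathcal LV\le-\frac{V}{N\rho^2}. \tag{2}$$

**Proposition 4.** *Let $\varphi$ be Borel with $|\varphi|\le CV(1,\cdot)$, and let $g\in\mathcal A(V)$. Then*
$$v(t,x)=\mathbb E_{t,x}\Big[e^{\int_t^1c}\varphi(X_1)+\int_t^1e^{\int_t^sc}g(s,X_s)\,ds\Big]$$
*converges absolutely and $|v|\le CV$. Moreover, $v\in W^{1,2}_{p,\rm loc}((0,1)\times D)$ and $\mathcal Lv=-g$. The functions $v$ and $\nabla v$ are continuous on $(0,1)\times D$ and smooth in $t$. For compact $I\subset(0,1)$ and $n\ge1$,*
$$|\partial_t^nv|+\rho|\Sigma\nabla\partial_t^nv|\le(C_In\mu_n)^nV\quad\text{on }I\times D. \tag{3}$$

The passage from an a priori estimate to analyticity follows the nested-domain method of Morrey and Nirenberg [MN]; compare Angenent's use of maximal regularity [An]. For the heat equation, time analyticity under Gaussian growth was proved by Dong and Zhang [DZ]. Time-dependent Lyapunov functions are a known tool for kernel bounds [KLR]. The main point here is the choice of norm in §4.2.

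### 4.1 The equation

By Itô's formula and (2), $e^{\int_t^sc}V(s,X_s)$ is a positive local supermartingale under $\mathbb P_{t,x}$. Hence
$$\mathbb E_{t,x}\big[e^{\int_t^sc}V(s,X_s)\big]\le V(t,x),\qquad t\le s\le1. \tag{4}$$
This gives absolute convergence and $|v|\le CV$.

Let $Q$ be a cylinder with closure in $(0,1)\times D$, and let $\tau$ be the exit time of $(s,X_s)$ from $Q$. For bounded Borel $\psi$ on $\partial'Q$, put
$$h_\psi(t,x)=\mathbb E_{t,x}\Big[e^{\int_t^\tau c}\psi(\tau,X_\tau)+\int_t^\tau e^{\int_t^sc}g(s,X_s)\,ds\Big].$$
For smooth $\psi$, (P4) and (P5) show that $h_\psi$ is a continuous $W^{1,2}_{p,\rm loc}(Q)$ solution of $\mathcal Lh=-g$. By (P1), (P3) and dominated convergence, this property is preserved under bounded pointwise limits of $\psi$. It therefore holds for all bounded Borel $\psi$. The strong Markov property gives $v=h_v$ on $Q$, so $v$ solves the equation.

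### 4.2 A weighted estimate

Fix $t_0,T_0,\delta>0$ with $t_0<T_0$ and $T_0+\delta<1$. Constants may depend on this triple. Define the cylinders
$$Q(t,x)=(t,t+\delta\rho(x)^2)\times\Phi_x(\{|y|<1\}).$$
For $T\in(t_0,T_0]$, define
$$\|f\|_T=\sup_{t\in[t_0,T),\,x\in D}\Big(\frac1{|Q(t,x)|}\int_{Q(t,x)\cap\{t'<T\}}\Big|\frac{\rho^2f}{V}\Big|^pdt'dx'\Big)^{1/p}.$$
We also use the pointwise quantity
$$[\phi]=|\partial_t\phi|+|\Sigma\nabla^2\phi\,\Sigma|+\rho^{-1}|\Sigma\nabla\phi|+\rho^{-2}|\phi| .$$

Since $\rho\le1$, we have $\|f\|_T\le\sup|f|/V$. Let $\Delta_hf=(f(\cdot+h,\cdot)-f)/h$ for $0<h\le T_0-T$. Because $V$ is nonincreasing in time,
$$\|f(\cdot+h,\cdot)\|_T\le\|f\|_{T+h},\qquad\|\Delta_hf\|_T\le\|\partial_tf\|_{T+h}. \tag{5}$$
The second inequality follows from the first by Minkowski's inequality.

On $Q(t,x)$, (H1) shows that $\rho$ is comparable to $\rho(x)$, and that $\Sigma(x)^{-1}\Sigma(\cdot)$ and its inverse are bounded. Integrating the bounds on $\partial_t\log V$ and $\nabla\log V$ from (H2) along segments shows that $V$ is comparable to $V(t,x)$ there. All these constants are independent of $(t,x)$.

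For $t\in[t_0,T_0)$ and $x\in D$, rescale to $Q_*=(0,\delta)\times\{|y|<1\}$ by
$$\tilde\phi(s,y)=\phi\big(t+\rho(x)^2s,\Phi_x(y)\big)/V(t,x).$$
The operator $\rho(x)^2\mathcal L$ becomes an operator $\mathcal P$ with coefficients $a_x$, $\rho(x)\Sigma(x)^{-1}b$ and $\rho(x)^2c$. By (H1), the constants in (P1)–(P2) are uniform in $(t,x)$.

Also, $\rho^2[\phi]/V$ is pointwise comparable to $|\partial_s\tilde\phi|+|\nabla^2\tilde\phi|+|\nabla\tilde\phi|+|\tilde\phi|$. So (P3) gives
$$|\phi|+\rho|\Sigma\nabla\phi|\le C\,\|[\phi]\|_T\,V\quad\text{on }[t_0,T-\delta]\times D. \tag{6}$$

**Lemma 5.** *Let $t_0<T'<T\le T_0$. Suppose that $\phi\in W^{1,2}_{p,\rm loc}$ on an open strip containing $[t_0,T]\times D$, and that $\phi/V$ is bounded on $[t_0,T]\times D$. Then*
$$\|[\phi]\|_{T'}\le C\Big(\|\mathcal L\phi\|_T+\frac{\|\phi\|_T}{T-T'}\Big),$$
*with $C$ independent of $\phi$, $T$ and $T'$.*

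*Proof.* Multiply $\phi$ by a cutoff $\chi(t)\in[0,1]$ that equals $1$ for $t\le T'$, vanishes near and after $T$, and satisfies $|\chi'|\le2/(T-T')$. It then suffices to prove $\|[\phi]\|_T\le C\|\mathcal L\phi\|_T$ when $\phi$ vanishes near and after $T$. Put
$$E=\|\mathcal L\phi\|_T,\qquad m=\sup_{[t_0,T]\times D}|\phi|/V<\infty .$$

Fix $(t,x)\in[t_0,T)\times D$ and rescale. Then $\|\mathcal P\tilde\phi\|_{L_p(Q_*)}\le CE$. By (2), $\mathcal P\tilde V\le-\kappa_0$ for a uniform constant $\kappa_0>0$.

Let $\psi(s,y)=1-s/\delta-|y|^2$, and choose a uniform $\kappa>0$ with $\kappa|\mathcal P\psi|\le\kappa_0$. The functions
$$h_\pm=\pm\tilde\phi-m\tilde V+\kappa m\psi$$
satisfy $h_\pm\le0$ on $\partial'Q_*$ and $\mathcal Ph_\pm\ge-|\mathcal P\tilde\phi|$. Applying (P2) at $(0,0)$ gives
$$\frac{|\phi(t,x)|}{V(t,x)}-m+\kappa m\le CE .$$
Taking the supremum over $(t,x)$ yields $\kappa m\le CE$.

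Now (P1) bounds the $W^{1,2}_p$ norm of $\tilde\phi$ on the half-cylinder $(0,\delta/2)\times\{|y|<1/2\}$ by $CE$, for every $(t,x)$.

It remains to pass from half-cylinders to full ones. A half-cylinder based at a point of $\overline{Q(t,x)}$ has, in the coordinates of $Q(t,x)$, duration at least $\delta/(2N^2)$. Its cross-section contains the ball of radius $1/(2N^{3/2})$ around the base point. Hence $Q(t,x)\cap\{t'<T\}$ is covered, up to a null set, by a bounded number of half-cylinders of comparable volume with base times in $[t,T)$. Summing the bounds proves the lemma. ∎

### 4.3 Proof of (3)

Let $L_i=\frac12\operatorname{tr}(\partial_t^ia\,\nabla^2)+\partial_t^ib\cdot\nabla+\partial_t^ic$ for $i\ge1$. By (H1), on compact time intervals,
$$|L_i\phi|\le(Ci\mu_i)^i[\phi]. \tag{7}$$

*Step 1: the derivatives exist.* Put $v_k=\partial_t^kv$. We claim that $v_k\in W^{1,2}_{p,\rm loc}$, that $\|[v_k]\|_{T_0}<\infty$ for every admissible triple $(t_0,T_0,\delta)$, and that
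$$\mathcal Lv_k=H_k:=-\partial_t^kg-\sum_{i=1}^k\binom kiL_iv_{k-i}. \tag{8}$$
Since $T_0$ can always be increased slightly, it is enough to prove $\|[v_k]\|_{T'}<\infty$ for $T'<T_0$. For $k=0$ this follows from §4.1 and Lemma 5.

Assume the claim up to order $k$. Since the triple is arbitrary, (6) shows that $v_k/V$ is bounded on $I\times D$ for every compact $I\subset(0,1)$. So Lemma 5 applies to $\Delta_hv_k$ when $T'<T<T+h\le T_0$. We have
$$\mathcal L\Delta_hv_k=\Delta_hH_k-(\Delta_h\mathcal L)\,v_k(\cdot+h,\cdot),$$
where $\Delta_h\mathcal L$ is obtained by applying $\Delta_h$ to the coefficients.

The weak derivative $\partial_tH_k$ involves only $\partial_t^{k+1}g$ and terms $L_iv_l$ with $l\le k$. By (5), (7) and the induction hypothesis, $\|\mathcal L\Delta_hv_k\|_T$ and $\|\Delta_hv_k\|_T$ are bounded uniformly in $h$. By Lemma 5, so is $\|[\Delta_hv_k]\|_{T'}$. Weak compactness and lower semicontinuity, as $h\downarrow0$, give the claim for $k+1$.

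By (P3), all $v_k$ and $\nabla v_k$ are continuous. They are therefore the classical time derivatives of $v$ and $\nabla v$.

*Step 2: the bounds.* Choose the triple so that $I\subset(t_0,T_0-2\delta)$. Fix $n\ge1$ and put
$$\nu=n\mu_n,\qquad T_k=T_0-k\delta/n,\qquad e_k=\|[v_k]\|_{T_k}\quad(0\le k\le n).$$
The number $e_0$ does not depend on $n$.

For $1\le k\le n$, apply Lemma 5 to $v_k$ with $T'=T_k$ and $T=T_{k-1}$. Since $|v_k|\le[v_{k-1}]$, we have $\|v_k\|_{T_{k-1}}\le e_{k-1}$. Also $\binom ki(i\mu_i)^i\le(e\nu)^i$ and $(T_{k-1}-T_k)^{-1}\le\nu/\delta$. So (7) and (8) give
$$e_k\le(C_1\nu)^k+\sum_{i=1}^k(C_1\nu)^ie_{k-i},$$
with $C_1$ independent of $k$ and $n$. By induction, $e_k\le(1+e_0)(2C_1\nu)^k$. Taking $k=n$ and using (6) with $T=T_0-\delta$ proves (3). This completes the proof of Proposition 4. ∎

## 5. The rank near maturity

Assume (H1)–(H3) and fix $w\in\mathcal W$. Let $v^j$ be the function of Proposition 4 with $c=c^j$, $\varphi=KF^j$ and $g=g^j$. Then $v^0>0$. Put
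$$R=(v^1/v^0,\dots,v^J/v^0).$$

**Proposition 6.** *If $x_0$ is a point as in (H4), then $\nabla R(t,x_0)$ has rank $d$ for some $t\in(0,1)$.*

*Proof.* Choose a ball $O$ centred at $x_0$, with $\bar O\subset D$, such that $\kappa\le K\le1/\kappa$ on $\bar O$ for some $\kappa>0$. This is possible in both cases of (H4). The functions $a,b,c^j,g^j,v^j$ are bounded on $[0,1]\times\bar O$, and $F$ is bounded on $\bar O$. Put $A=\nabla F(x_0)$ and $a_0=a(1,x_0)$.

For $(t,x)=(1-\varepsilon^2s,\ x_0+\varepsilon y)$, define
$$k_\varepsilon(s,y)=v^0(t,x),\qquad z^j_\varepsilon(s,y)=\frac{v^j(t,x)-F^j(x_0)v^0(t,x)}{\varepsilon}\quad(1\le j\le J).$$
Then
$$\nabla R(1-\varepsilon^2,x_0)=\nabla_y(z_\varepsilon/k_\varepsilon)(1,0). \tag{9}$$
The error terms below refer to $\varepsilon\downarrow0$ and are uniform for bounded $(s,y)$.

*Step 1: bounds.* Under $\mathbb P_{t,x}$, let $\tau$ be the minimum of $1$ and the exit time from $O$. Put $\xi=(X_\tau-x_0)/\varepsilon$. The Burkholder–Davis–Gundy inequality gives
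$$\mathbb E|\xi-y|^4\le Cs^2,\qquad\text{and hence}\qquad\mathbb P(\tau<1)=O(\varepsilon^4).$$
For every $\eta>0$, differentiability and boundedness of $F$ give
$$|F(\bar x)-F(x_0)-A(\bar x-x_0)|\le\eta|\bar x-x_0|+C_\eta|\bar x-x_0|^2,\qquad \bar x\in\bar O .$$

Apply the strong Markov property at $\tau$. Up to time $\tau$, the exponential factors are $1+O(\varepsilon^2)$ and the integrals of $g^j$ are $O(\varepsilon^2)$. We obtain
$$k_\varepsilon=\mathbb E[K(X_1);\tau=1]+O(\varepsilon^2),\qquad z_\varepsilon=A\,\mathbb E[K(X_1)\xi;\tau=1]+o(1). \tag{10}$$
Therefore, with $C$ independent of $(s,y)$,
$$\kappa-o(1)\le k_\varepsilon\le\kappa^{-1}+o(1),\qquad|z_\varepsilon-k_\varepsilon Ay|\le C\sqrt s+o(1). \tag{11}$$

*Step 2: passage to the limit.* On $(0,1)\times O$, the function
$$(\partial_t+L+c^j)\big(v^j-F^j(x_0)v^0\big)=-g^j-F^j(x_0)(c^j-c^0)v^0$$
is bounded. So $k_\varepsilon$ and $z_\varepsilon$ solve parabolic equations whose diffusion matrices tend locally uniformly to $a_0$. Their lower-order coefficients and right-hand sides are $O(\varepsilon)$.

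By (11), (P1) and (P3), a subsequence converges weakly in $W^{1,2}_{p,\rm loc}((0,\infty)\times\mathbb R^d)$, and locally uniformly together with its spatial gradients. The limits $k,z$ solve $\partial_s\phi=\frac12\operatorname{tr}(a_0\nabla^2\phi)$ and satisfy
$$\kappa\le k\le\kappa^{-1},\qquad|z(s,y)-k(s,y)Ay|\le C\sqrt s. \tag{12}$$

Let $n_s$ be the centred Gaussian density with covariance $sa_0$. Solutions of the heat equation with linear growth are unique, so for $0<s<1$,
$$k(1,\cdot)=n_{1-s}*k(s,\cdot),\qquad z(1,\cdot)=n_{1-s}*z(s,\cdot).$$
Let $s\downarrow0$ along a sequence for which $k(s,\cdot)$ converges weak-$*$ in $L_\infty$ to some $K_*$. Then $\kappa\le K_*\le\kappa^{-1}$, and (12) gives
$$k(1,y)=\int K_*(q)\,n_1(y-q)\,dq,\qquad z(1,y)=A\int q\,K_*(q)\,n_1(y-q)\,dq .$$

Let $\mathsf m$ be the probability measure with density proportional to $K_*n_1$. Then
$$\frac zk(1,y)=A\,\frac{\int q\,e^{y\cdot a_0^{-1}q}\,\mathsf m(dq)}{\int e^{y\cdot a_0^{-1}q}\,\mathsf m(dq)},\qquad\text{so}\qquad\nabla_y\frac zk(1,0)=A\operatorname{Cov}(\mathsf m)\,a_0^{-1}. \tag{13}$$
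Since $\mathsf m$ has a density, its covariance matrix is invertible. In case (a), the matrix in (13) therefore has rank $d$. By (9), so does $\nabla R(1-\varepsilon^2,x_0)$ for small $\varepsilon$ in the subsequence.

*Step 3: case (b).* Now $K$ is differentiable at $x_0$, and $\mathbb E\xi=y+O(\varepsilon)$. So (10) gives
$$k_\varepsilon=K(x_0)+\varepsilon\nabla K(x_0)\cdot y+o(\varepsilon).$$
Thus $K_*$ is constant and $\operatorname{Cov}(\mathsf m)=a_0$. For $j\notin\mathcal J$, it follows that $\nabla R^j(1-\varepsilon^2,x_0)\to\nabla F^j(x_0)$ along the subsequence.

Let $j\in\mathcal J$. The same localization and the expansion in (H4)(b) give
$$v^j(t,x)=\mathbb E\int_t^1g^j(t',X_{t'\wedge\tau})\,dt'+O(\varepsilon^4)=\varepsilon^2s\big(g^j(1,x_0)+\varepsilon\gamma^j\cdot y\big)+o(\varepsilon^3).$$
Put $l=g^j(1,x_0)/K(x_0)$, $h=v^j-(1-t)lv^0$ and $\hat z_\varepsilon(s,y)=\varepsilon^{-3}h(t,x)$. Then, locally uniformly,
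$$\hat z_\varepsilon\to s\,\big(\gamma^j-l\nabla K(x_0)\big)\cdot y .$$
Moreover, for bounded $(s,y)$,
$$(\partial_t+L+c^j)h=-g^j+lv^0-(1-t)l(c^j-c^0)v^0=O(\varepsilon).$$
So the rescaled equation for $\hat z_\varepsilon$ has a right-hand side that is locally bounded, uniformly in $\varepsilon$. By (P1) and (P3), the gradients converge too. Hence
$$\varepsilon^{-2}\nabla R^j(1-\varepsilon^2,x_0)=\nabla_y\frac{\hat z_\varepsilon}{k_\varepsilon}(1,0)\longrightarrow\nabla\frac{g^j(1,\cdot)}K(x_0).$$
After its rows in $\mathcal J$ are multiplied by $\varepsilon^{-2}$, the matrix $\nabla R(1-\varepsilon^2,x_0)$ thus converges to the matrix of rank $d$ in (H4)(b). ∎

## 6. Proof of Theorem 1

Fix $w\in\mathcal W$. We verify the conditions in (R).

*The Jacobian has full rank almost everywhere.* Let $x_0$ be as in (H4). The matrix $(v^0)^2\nabla R$ has rows $v^0\nabla v^j-v^j\nabla v^0$. By (3) and Leibniz's rule, its $d\times d$ minors at $x_0$ satisfy the bounds in (P6) as functions of $t\in(0,1)$.

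By Proposition 6, one minor is not identically zero. Its zeros are isolated by (P6), because a smooth function vanishes to infinite order at an accumulation point of its zeros. By Fubini's theorem, $\nabla R$ has rank $d$ almost everywhere on $(0,1)\times D$. By (P5),
$$\operatorname{rank}\nabla R(t,X_t)=d\qquad dt\otimes\mathbb P\text{-a.e.} \tag{14}$$

*The market is well defined.* We have
$$P_1\Theta^j=e^{\int_0^1c^j}(KF^j)(X_1),\qquad P_t\theta^j_t=e^{\int_0^tc^j}g^j(t,X_t)\quad(t<1).$$
By (H3) and (4), these are integrable with respect to $\mathbb P$ and $dt\otimes\mathbb P$, respectively. Thus $Y$ is well defined, and so is $S=S(w)$, because
$$\mathbb E^{\mathbb Q}\Big[\frac{|\Theta^j|}{B_1}+\int_0^1\frac{|\theta^j_t|}{B_t}dt\Big]=\frac1{Y_0}\mathbb E\Big[P_1|\Theta^j|+\int_0^1P_t|\theta^j_t|\,dt\Big]<\infty .$$

*The market is complete.* The Markov property and Bayes' formula give
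$$Y_t=e^{\int_0^tc^0}v^0(t,X_t),\qquad S^j_t=\int_0^t\frac{\theta^j_s}{B_s}\,ds+e^{\int_0^t(c^j-c^0)}R^j(t,X_t).$$
The process $S$ is continuous, being a ratio of $\mathbb P$-martingales. By (P5), its $\mathbb P$-local martingale part is $\int\Gamma\,dW$, where
$$\Gamma_t=\operatorname{diag}\big(e^{\int_0^t(c^j-c^0)}\big)\,\nabla R(t,X_t)\,\sigma(t,X_t),\qquad 0<t<1 .$$
By (14), $\Gamma_t$ is injective almost everywhere.

Any probability measure equivalent to $\mathbb P$ has a density process $\mathcal E(\int\psi\cdot dW)$ for some predictable $\psi$. If it is a martingale measure for $S$, Girsanov's theorem shows that the $\mathbb P$-drift of $S$ is $-\Gamma_t\psi_t\,dt$. Since $\Gamma_t$ is injective, this determines $\psi$. So $\mathbb Q$ is the only equivalent martingale measure, and (R) gives the theorem. ∎

## 7. Proof of Theorem 2

### 7.1 Aggregation

**Lemma 7.** *Under (i) or (ii) of (E3), $\zeta\in\mathcal A(\zeta)$ for every $w$ in the open simplex.*

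*Proof.* In case (i), $\zeta$ does not depend on $t$. In case (ii), fix $x$ and put $y^m=\log\pi^m$ and $y^0=\log\zeta$. These functions solve
$$y^0=\log w^m+\ell^m(t,y^m,x),\qquad\sum_{m=1}^Me^{y^m}=\lambda .$$
By the implicit function theorem, they are smooth in $t$.

Write $A_m=-\partial_y\ell^m$ and $q_m=\partial_t\ell^m$, evaluated at $(t,y^m,x)$, and put $s_m=e^{y^m}/\sum_{i=1}^Me^{y^i}$. Differentiation gives
$$\dot y^0=\frac{\sum_m s_mq_m/A_m-\partial_t\log\lambda}{\sum_m s_m/A_m},\qquad\dot y^m=\frac{q_m-\dot y^0}{A_m}. \tag{15}$$

Fix $n$ and a time $t_*$ in a compact set $I\subset(0,1)$. Replace $A_m$, $q_m$ and $\partial_t\log\lambda$ in (15) by their Taylor polynomials of degree $n$ at $(t_*,y^m(t_*))$. This does not change the derivatives of the solution at $t_*$ up to order $n$.

Consider the complex polydisc of radius $\epsilon/\mu_n$ around $(t_*,y(t_*))$. There, the homogeneous part of degree $k\in\{1,\dots,n\}$ of each polynomial is bounded by
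$$\frac{(Ck\mu_k)^k(2\epsilon/\mu_n)^k}{k!}\le(2eC\epsilon)^k .$$
So the polynomials stay within $O(\epsilon)$ of their central values, and $s_m=s_m(t_*)(1+O(\epsilon))$.

At the centre, $A_m$ and $\sum_m s_m/A_m$ are bounded away from zero. Hence, for a small $\epsilon\le1$ independent of $n,t_*,x$, the right side of the modified system is holomorphic and uniformly bounded on the polydisc.

By Cauchy's existence theorem, its solution is holomorphic for $|t-t_*|<1/(C'\mu_n)$ and satisfies $|y^0-y^0(t_*)|\le1$ there. Cauchy's inequality for $e^{y^0}$ gives
$$|\partial_t^n\zeta(t_*,x)|\le e\,n!\,(C'\mu_n)^n\zeta(t_*,x).\qquad∎$$

In any allocation, some agent receives at least the average amount and some agent receives at most the average. Therefore
$$\zeta\le\bar u,\qquad\min_mw^mK_m\le K\le\max_mK_m .$$
Together with Lemma 7, (E2) and (E3), this gives $|KF^j|\le C\varpi$, $g^j\in\mathcal A(\varpi)$, and (H4)(a).

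It remains to verify non-explosion and (H1), and to find $V\ge\varpi/C$ that satisfies (H2) for each of the potentials $c^j$ and $-r$. Then (H3) holds, and (E1) together with (4) for the potential $-r$ gives (1). Theorem 1 then applies.

### 7.2 Model A

Non-explosion follows from linear growth. Take $\rho=\epsilon/\langle x\rangle$, with $\epsilon\le1$ so small that $|\Phi_x(y)-x|\le|y|/2$. Then (H1) follows directly from the assumptions.

Put $V=\exp(\psi(t)\langle x\rangle^2)$ with $\psi(t)=e^{-\kappa t}$. Since $\psi\le1$,
$$\frac{(\partial_t+L)V}V=\psi\big(-\kappa\langle x\rangle^2+2b\cdot x+\operatorname{tr}a+2\psi\,x\cdot ax\big)\le-(\kappa-C_0)\psi\langle x\rangle^2,$$
where $C_0$ does not depend on $\kappa$. Choose $\kappa=C_0+2$, so that the right side is at most $-2e^{-\kappa}\langle x\rangle^2$.

Since $\beta<2$, each potential is at most $C+e^{-\kappa}\langle x\rangle^2$. This proves the first inequality in (H2). The others follow from $0\le-\partial_tV\le\kappa\langle x\rangle^2V$ and $|\nabla V|\le2\langle x\rangle V$. Finally, $\varpi\le CV$ because $\beta<2$.

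### 7.3 Model B

Take $\rho=\epsilon\sqrt z/(1+z)$. Here $\Sigma=\sqrt z\,A(0,x)^{1/2}$, so for small $\epsilon\le1$,
$$|\Phi_x(y)-\Phi_x(y')|\le\tfrac12\min(z,1)\,|y-y'| .$$
Thus the last coordinate of $\Phi_x(y)$ lies in $[z/2,3z/2]$ for $|y|\le1$. The bounds on $\rho$ and $a_x$ in (H1) follow. One may take $\omega(h)=C(h+\omega_A(h))$, where $\omega_A$ is the spatial modulus of continuity of $A$. The remaining conditions in (H1) follow from $A\in\mathcal A(1)$ and
$$\rho\Sigma^{-1}b=\epsilon A(0,x)^{-1/2}\frac b{1+z},\qquad\rho^2\le\frac1{1+z}.$$

Choose $\gamma\in(0,1]$ with $\gamma A^{dd}\le\eta$. Put
$$V=z^{-\gamma}\exp\big(\vartheta\langle x'\rangle+\psi(t)z\big),\qquad\psi(t)=e^{-\kappa t},\qquad\vartheta=e^{-\kappa}.$$
We have $\nabla\log V=\xi-(\gamma/z)e_d$, where $\xi=(\vartheta\nabla\langle x'\rangle,\psi)$ satisfies $|\xi|\le2\psi\le2$. Direct calculation gives
$$\frac{(\partial_t+L)V}V=\psi'z+b\cdot\xi+\frac z2\Big(\xi\cdot A\xi+\vartheta\operatorname{tr}(A\nabla^2\langle x'\rangle)\Big)-\gamma(A\xi)^d-\frac\gamma z\Big(b^d-\frac{1+\gamma}2A^{dd}\Big). \tag{16}$$

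The three middle terms sum to at most $C_0\psi(1+z)$, with $C_0$ independent of $\kappa$. By the Feller condition, the last term is at most $-\gamma\eta/(2z)$ for $z\le\eta$. It is bounded for $z\ge\eta$. Choose $\kappa=C_0+2$; this fixes $\vartheta$. Then
$$\frac{(\partial_t+L)V}V\le C-2\vartheta z-\frac{\gamma\eta}{2z}.$$

The function $V$ tends to infinity, uniformly in $t$, as $x$ leaves the compact subsets of $D$. The last inequality therefore excludes explosion.

The potentials are at most $C+\vartheta z$, and $\rho^{-2}=\epsilon^{-2}(z+2+1/z)$. So the first inequality in (H2) holds. The others follow from $0\le-\partial_tV\le\kappa zV$ and $|\nabla V|\le(2+1/z)V$. Finally, $\varpi\le CV$ because $z^{-\gamma}e^{\vartheta z/2}$ is bounded away from zero. This proves Theorem 2. ∎

**Remark (Heston model with exponential payoffs).** In Model B, suppose that $a=zA(t)$, $b=b_0(t)+zb_1(t)$, and the rates are bounded. Let $\xi(t)=(\xi',\psi(t))$, where $\xi'\in\mathbb R^{d-1}$ is constant and $\psi\in C^1[0,1]$ is nonincreasing. The calculation in (16) shows that $z^{-\gamma}e^{\xi(t)\cdot x}$ satisfies (H2) whenever
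$$\sup_t\big(\psi'+b_1\cdot\xi+\tfrac12\,\xi\cdot A\xi\big)<0 .$$
This is the strict inequality corresponding to the Riccati equation for exponential moments. Condition (H2) is preserved under finite sums, so any finite sum of these functions may be used in Theorem 1.

## 8. Proof of Theorem 3

A counterexample with smooth, state-dependent volatility appears in [KP, Example 2.5]. We use its idea of changing the volatility only after time $1/2$.

By (P6), there is a nonzero $\chi\ge0$ with compact support in $(1/2,1)$ and $|\chi^{(n)}|\le(Cn\mu_n)^n$. Take
$$d=J=2,\qquad b=0,\qquad a(t)=\operatorname{diag}(1+\chi(t),1).$$
Let there be one agent with logarithmic utilities. Put $\lambda=\Lambda=G=1$ and $r=\alpha^j=f^j=0$. With $s_1=t+\int_0^t\chi$ and $s_2=t$, define
$$v^1=|x|^2-s_1-s_2,$$
$$v^2=|x|^4-(6s_1+2s_2)x_1^2-(2s_1+6s_2)x_2^2+3s_1^2+2s_1s_2+3s_2^2 .$$
Direct differentiation gives
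$$(\partial_t+L)v^j=0,\qquad\det\nabla(v^1,v^2)=16(s_1-s_2)x_1x_2 .$$

Set $F^j=v^j(1,\cdot)$. Since $s_1(1)>s_2(1)$, the Jacobian of $F$ has rank $2$ almost everywhere. So the economy belongs to Model A, with $\beta=N_0=1$, and satisfies (E1)–(E3).

By (R), any complete Radner equilibrium must have $B=1$, $\mathbb Q=\mathbb P$ and $S^j_t=v^j(t,X_t)$. For $t\le1/2$, the matrix $a$ is the identity and both $v^j$ are radial. Hence the nonzero martingale
$$\int_0^{t\wedge1/2}\big(X^1_s\,dX^2_s-X^2_s\,dX^1_s\big)$$
has zero covariation with $S$. Stop it when its absolute value first reaches $1/2$, and add $1$. The result is the density process of a second equivalent martingale measure for $S$. So no complete Radner equilibrium exists. ∎

## References

- [AT] B. Alziary, P. Takáč, Analytic solutions and complete markets for the Heston model with stochastic volatility, *Electron. J. Differential Equations* 2018, No. 168.
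- [AR] R. Anderson, R. Raimondo, Equilibrium in continuous-time financial markets: endogenously dynamically complete markets, *Econometrica* 76 (2008), 841–907.
- [An] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh A* 115 (1990), 91–107.
- [DZ] H. Dong, Q. S. Zhang, Time analyticity for the heat equation and Navier–Stokes equations, arXiv:1907.01687.
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
- [HMT] J. Hugonnier, S. Malamud, E. Trubowitz, Endogenous completeness of diffusion driven equilibrium markets, *Econometrica* 80 (2012), 1249–1270, with supplement.
- [JS] J. Jacod, A. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
- [KR1] Y. Kannai, R. Raimondo, Quasi-analytic solutions of linear parabolic equations, *J. Anal. Math.* 119 (2013), 115–145.
- [KR2] Y. Kannai, R. Raimondo, The role of (quasi) analyticity in establishing completeness of financial markets equilibria, in *Social Design*, Springer, 2019.
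- [K] D. Kramkov, Existence of an endogenously complete equilibrium driven by a diffusion, *Finance Stoch.* 19 (2015), 1–22; arXiv:1304.3516.
- [K2] D. Kramkov, Existence and uniqueness of Arrow–Debreu equilibria with consumptions in $\mathbf L^0_+$, arXiv:1304.3284.
- [KP] D. Kramkov, S. Predoiu, Integral representation of martingales motivated by the problem of endogenous completeness in financial economics, *Stochastic Process. Appl.* 124 (2014), 81–100.
- [Kr1] N. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
- [Kr2] N. Krylov, *Lectures on Elliptic and Parabolic Equations in Sobolev Spaces*, AMS, 2008.
- [KLR] M. Kunze, L. Lorenzi, A. Rhandi, Kernel estimates for nonautonomous Kolmogorov equations, arXiv:1308.1926.
- [LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
- [Li] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
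- [MN] C. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, *Comm. Pure Appl. Math.* 10 (1957), 271–290.
- [RH] F. Riedel, F. Herzberg, Existence of financial equilibria in continuous time with potentially complete markets, *J. Math. Econom.* 49 (2013), 398–404.
- [S] D. Schwarz, Market completion with derivative securities, *Finance Stoch.* 21 (2017), 263–284.
- [SV] D. Stroock, S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
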